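\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title{Graded Tests as Quality Signals:\\ Equilibrium Grading Scales and the Price of Anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Firms with i.i.d.~product qualities compete to be chosen by a principal, and each commits to a test with at most $k$ outcomes. Banerjee, Kempe and Kleinberg solved this game for two firms and pass/fail threshold tests. They left open the cases of more grades, of arbitrary schemes with a bounded number of signals, and of more firms. We determine the limiting equilibrium behavior in all three cases.

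For two firms, we prove that the Price of Anarchy, measured by the probability of choosing the worse product, is bounded by an absolute constant for all $k$. As $k\to\infty$, all equilibria converge to the same grading scale, which is described by the differential equation $\ell\ell''-(\ell')^2=-cs$, and the Price of Anarchy converges to an explicit constant, numerically $1.759$. The scale and the constant are the same whether firms must use threshold tests or may use arbitrary $k$-signal schemes ranked by posterior mean.

With $n\ge3$ firms ranked by posterior mean, a different scale emerges. In every symmetric equilibrium, the $i$-th grade sits near the quantile $(i/k)^{3/n}$, and the Price of Anarchy tends to $9n/(8n-4)$.
\end{abstract}

\section{Introduction}

A principal has to buy from one of two firms and would like to end up with the better product. All she sees of a product is a grade, such as a letter or a number of stars, out of $k$ possible ones. If she designs the grading scales herself, she can bring her probability of a mistake down to $1/(4k-2)$.

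Suppose instead that each firm designs its own scale, commits to it before learning its quality, and cares only about being chosen. Will competition make the firms put their $k$ grades to good use? Which qualities will they grade finely, and which coarsely? Does the cost of delegating the design stay bounded as $k$ grows?

\citet{BKK} introduced this game and solved it for pass/fail threshold tests. They found a unique equilibrium, whose error probability is about $1.383$ times the optimum. They asked what happens with several thresholds, noting that three grades already seem hard. They also asked about general schemes with a limited number of signals, and about selecting the best of $n\ge3$ firms. We study these questions under the following degrees of control for the principal:
\begin{enumerate}[nosep]
\item She assigns a test to each firm.
\item She draws the firms' tests i.i.d.~from a distribution of her choice.
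\item The firms choose threshold tests with $k$ grades (the \emph{threshold game}).
\item The firms choose arbitrary schemes with $k$ signals (the \emph{general game}).
\end{enumerate}

The two-firm game is degenerate in a way that makes even the order of the equilibrium error unclear. Against a rival who reveals its quality exactly, \emph{every} test wins with probability $\frac12$, including the test that reveals nothing. The more informative the rival is, the weaker is a firm's reason to be informative. In our analysis, the equilibrium scale is decided by payoff differences of order $k^{-4}$, although the error probability is of order $k^{-1}$.

\subsection{Model Discussion}

We keep the assumptions of \citet{BKK} on commitment and on i.i.d.~qualities, and we measure quality by its quantile. Our principal selects the firm with the highest posterior mean. For two firms using threshold tests, this is exactly the rule that minimizes her error probability, for every continuous prior. Our threshold game is therefore the multi-threshold game that they proposed.

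For non-monotone schemes, or for more than two firms, the rule is a modeling assumption. It is the standard one in competitive persuasion, and it maximizes the expected quantile of the selected product, but it need not minimize the error probability.

\subsection{Our Results}

Our first result holds for every number of grades (Sections~\ref{sec:optimal} and~\ref{sec:poa}).

\begin{theorem}[Bounded Price of Anarchy]\label{thm:bounded}
For two firms and every $k\ge2$, both games have an equilibrium, and the principal's optimal error probability is $\frac1{4k-2}$. Every equilibrium of the threshold game has error probability at most $\frac2{k-1}$, and the Price of Anarchy is at most $9$. In the general game, the corresponding bounds are $\frac5{k-1}$ and $22$.
\end{theorem}

Our main result identifies the equilibrium scale (Section~\ref{sec:limit}).

\begin{theorem}[Equilibrium Scale for Two Firms: Informal]
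There is a probability density $\ell$ on $[0,1]$, vanishing at both ends and solving $\ell\ell''-(\ell')^2=-cs$ for a constant $c>0$, with the following property. In every equilibrium of either game, as $k\to\infty$, the $i$-th grade behaves like an interval of width $\ell(i/k)/k$ located at the quantile $\int_0^{i/k}\ell$. The error probability is $(1+o(1))\,C_*/(3k)$, where $C_*=\int_0^1\ell^2\approx1.319$. The Price of Anarchy tends to $\frac43C_*\approx1.759$.
\end{theorem}

Thus firms grade finely at both extremes and coarsely in the middle. The two extremes are treated differently: $\ell(s)$ vanishes like $s^{3/2}$ at the bottom and like $1-s$ at the top. Table~\ref{tab} compares the models.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
& assigned tests & i.i.d.~tests & any equilibrium & one common test\\\hline
$\lim k\cdot\Prob[\text{error}]$ & $1/4$ & $1/3$ & $C_*/3\approx0.440$ & $1/2$
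\end{tabular}
\caption{\em The principal's error probability with two firms and many grades.}\label{tab}
\end{table}

A third competitor removes the degeneracy and changes the answer (Section~\ref{sec:many}).

\begin{theorem}[Equilibrium Scale for More Firms: Informal]
Fix $n\ge3$. In every symmetric equilibrium of either game, as $k\to\infty$, the $i$-th grade is located at the quantile $(i/k)^{3/n}$. Relative to optimally assigned tests, the probability of missing the best product is larger by a factor tending to $\frac{9n}{8n-4}$. The expected loss in quality is larger by a factor tending to $\frac{(n+1)^3}{n(n-1)(n+3)}$.
\end{theorem}

We never solve for an equilibrium at finite $k$. Instead, we construct randomized deviations whose advantage equals a weighted measure of the rival's coarseness, minus a known cost. Since no deviation is profitable, this bounds the coarseness of every equilibrium. For the right deviation, the bound matches the least coarseness that $k$ signals allow, and the case of equality determines the scale.

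\section{Related Work in Depth}

\subsection{Multi-Sender Signaling}

Apart from \citet{BKK}, the closest work concerns competition between senders who may use any number of signals. \citet{BC}, \citet{AK} and \citet{HKB} characterize equilibria in such models. For a uniform prior the outcome is full disclosure, so all of the error that we study comes from the bound on the number of signals.

\citet{BMSW} prove a constant Price of Anarchy for unrestricted signaling, with independent priors that need not be identical. Their ratio compares expected qualities. Ours compares the principal's losses, both of which tend to zero as $k$ grows, so neither kind of bound implies the other.

\subsection{Other Signaling Work}

Persuasion by a single sender with few signals is studied by \citet{DKQ}, \citet{AT} and \citet{LSZ}. The last of these asks, as we do, which states are partitioned most finely, and relates the answer to the curvature of the sender's value function. In our setting that function is generated by the rivals' mixed strategies, and for two firms it is linear in the limit. We use the representation of a scheme by an integrated cdf, due to \citet{GK}.

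\subsection{Quantization and Bounded Communication}

The principal's own design problem is close to that of auctions with few possible bids. \citet{BNS} showed that interleaved thresholds are optimal for two bidders, and that the welfare loss is of order $k^{-2}$; see also \citet{Kos}. Section~\ref{sec:optimal} uses the same interleaving, and serves only as a benchmark.

Describing a fine partition by its density of cells, and optimizing that density by H\"older's inequality, is classical in quantization theory \citep{PD,GN}. Lemma~\ref{lem:rigid} is a stability version of that argument. In Section~\ref{sec:many} we linearize payoffs at the deviation rather than at the equilibrium, in the spirit of \citet{Minty}.

\section{Model and Preliminaries}

\subsection{Qualities, Tests and Selection}

There are $n\ge2$ firms, whose qualities are independent and uniform on $[0,1]$. When two firms are under discussion, $X$ and $Y$ denote both the firms and their qualities. Fix $k\ge2$. A \emph{scheme} is a measurable, possibly randomized, map from $[0,1]$ to a set of $k$ signals. A \emph{threshold test} partitions $[0,1]$ into at most $k$ intervals, called \emph{cells}, and reports the cell containing the quality.

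Firms choose schemes simultaneously and may use mixed strategies. The principal observes each realized scheme and its signal. A firm's \emph{score} is $M=\E[X\mid\text{scheme, signal}]$; the score of a cell $I$ is its midpoint $m_I$. The principal selects the highest score, breaking ties uniformly, and each firm maximizes its probability of being selected. Given cells $I$ and $J$, the difference $X-Y$ is symmetric about $m_I-m_J$. This is why the rule minimizes the error probability for two threshold tests.

We write $\Err$ for the probability that the selected product is not the best one, and $\Reg$ for the expected difference between the best and the selected quality. The Price of Anarchy is the worst equilibrium value of $\Err$, divided by its infimum over all assignments of schemes.

\subsection{The Potential of a Strategy}

For a mixed strategy, let $G(x)=\Prob[M<x]+\frac12\Prob[M=x]$. Its \emph{potential} is
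\[
H(x)=\E(x-X)^+-\E(x-M)^+ .
\]
Put $h(x)=G(x)-x$ on $[0,1]$ and $h=0$ elsewhere, so that $H'=-h$ almost everywhere. The potential vanishes outside $(0,1)$, and on $[0,1]$,
\begin{equation}\label{eq:basic}
h(x)^2\le2H(x)\le\min(x,1-x)^2 .
\end{equation}
Indeed, $H\ge0$ by Jensen's inequality, and $H$ is at most both $\E(x-X)^+$ and $\E(X-x)^+$. Since $H(x)-x^2/2$ is concave, $0\le H(x+r)\le H(x)-rh(x)+r^2/2$; now take $r=h(x)$.

If $\phi=W''$ is continuous, then Taylor's formula and $\E[X\mid M]=M$ give
\begin{equation}\label{eq:taylor}
\int\phi H=\E[W(X)-W(M)]=\E\Big[(X-M)^2\int_0^1(1-\theta)\,\phi\big(M+\theta(X-M)\big)\dd\theta\Big].
\end{equation}
In particular, $2\int H=\E(X-M)^2$. The potential is linear in the mixed strategy. For a threshold test, it equals $\frac12\min(x-a,b-x)^2$ on each cell $[a,b]$, so its average over a cell $I$ is $|I|^2/24$.

\subsection{Existence of Equilibria}

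\begin{proposition}\label{prop:exist}
For all $n,k\ge2$, both games have a symmetric equilibrium.
\end{proposition}

\begin{proof}
Both strategy spaces are compact and metrizable: use the vector of thresholds in one case, and the weak$^*$ topology on the $k$ conditional signal probabilities in the other. The score distribution depends weakly continuously on the scheme. Take increasing finite sets of schemes with dense union. Each restricted game has a symmetric equilibrium \citep{Nash}, with payoff $1/n$. Let $\mu$ be a weak limit point of these equilibria. Having a strictly highest score is an open condition. So, against rivals playing $\mu$, every scheme has a strictly highest score with probability at most $1/n$.

It remains to handle ties. It is enough to show that each scheme can be perturbed so that all its scores strictly increase, while their probabilities change arbitrarily little. First merge signals with equal scores. If only one signal remains, split off $[0,\eps)$. Otherwise, for a threshold test, raise all interior thresholds slightly. For a general scheme, move a small amount of probability from each higher signal to the lowest one, choosing it to have mean quality strictly between the two scores. This is possible because posteriors have no atoms. Hence no scheme wins with probability above $1/n$, even if all ties go its way.
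\end{proof}

\section{Optimal Tests}\label{sec:optimal}

\begin{theorem}\label{thm:optimal}
Whether the principal uses threshold tests or arbitrary schemes, the following hold.
\begin{enumerate}[nosep]
\item For $n=2$, the optimal value of $\Err$ is $\frac1{4k-2}$. Under i.i.d.~tests, it lies between $\frac1{3(k+1)}$ and $\frac1{3(k-1)}$.
\item For fixed $n$ and $k\to\infty$, the optimal values of $\Err$ and $\Reg$ are asymptotic to $\frac{(n-1)(2n-1)}{3n^2k}$ and $\frac{9(n-1)^2}{8(n+1)^3k^2}$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
We first reduce the lower bounds to threshold tests. Label each firm's signals in order of score, and freeze the selection rule as a function of the labels. Raising a firm's label can only transfer the selection to that firm, and the resulting reduction of either loss is nondecreasing in its quality. So the loss does not increase if we replace its scheme by the threshold test with the same label probabilities. Doing this for each firm in turn, it suffices to prove lower bounds for threshold tests under an arbitrary selection rule.

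Merge all thresholds into one sorted list $z_1\le\dots\le z_{n(k-1)}$, and let $d=d(x,y)$ count those between $y$ and $x>y$. At least $\binom{(n-d)^+}2$ pairs of firms have no threshold there. For such a pair, exchanging the qualities $x$ and $y$ changes no signal. If these are the two highest qualities, then the error probabilities of the two arrangements sum to at least $1$. Thus, with $q=0$ for $\Err$ and $q=1$ for $\Reg$, the loss is at least
\begin{equation}\label{eq:windows}
\iint_{y<x}(x-y)^qy^{n-2}\binom{(n-d)^+}2\dd y\dd x
=\sum_{r=1}^{n-1}\sum_{b=1}^r\sum_{J\in\mathcal P_{r,b}}\ \iint_{y<x,\ x,y\in J}(x-y)^qy^{n-2}\dd y\dd x .
\end{equation}
Here $\mathcal P_{r,b}$ is the partition cut by the $z_i$ with $i\equiv b\pmod r$. The identity holds because exactly $(r-d)^+$ of these $r$ partitions keep $x$ and $y$ together.

For $n=2$ and $q=0$, the bound is $\frac12\sum_J|J|^2$ over at most $2k-1$ intervals, hence at least $\frac1{4k-2}$. If the two firms' thresholds alternate, no cell lies in the interior of another. A mistake then requires both qualities to lie in the same $J$, so \eqref{eq:windows} is exact. Equal spacing gives $\frac1{4k-2}$.

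In general, $\mathcal P_{r,b}$ has at most $nk/r+2$ cells. Refining it by a grid of mesh $k^{-1/2}$ only lowers the sum. H\"older's inequality then bounds \eqref{eq:windows} below by
\[
\frac{1-o(1)}{(q+1)(q+2)(nk)^{q+1}}\Big(\sum_{r=1}^{n-1}r^{q+2}\Big)\Big(\int_0^1x^{\frac{n-2}{q+2}}\dd x\Big)^{q+2},
\]
which evaluates to the values in part~2. Conversely, let $z_i=f\big(i/(n(k-1)+1)\big)$ for an increasing $C^1$ bijection $f$ of $[0,1]$, and deal the thresholds to the firms cyclically. The thresholds of any two firms alternate. The winner is one of the two best firms unless the top three qualities are within $O(1/k)$ of each other. So the loss equals \eqref{eq:windows} up to $O(k^{-q-2})$. This gives the last display with its final factor replaced by $\int f^{n-2}(f')^{q+2}$. Letting $f(s)$ approximate $s^{(q+2)/(n+q)}$ proves part~2.

For i.i.d.~tests, let $T(x)$ be the expected number of a firm's thresholds in $[0,x]$. By the union bound and \eqref{eq:windows},
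\[
\Err\ge\tfrac12\iint\big((1-|T(x)-T(y)|)^+\big)^2\dd x\dd y=\int_0^1\iint(r-|T(x)-T(y)|)^+\dd x\dd y\dd r .
\]
The last integrand is $r$ times the probability that a randomly shifted grid of spacing $r$ does not separate $T(x)$ from $T(y)$. That grid divides $[0,1]$ into at most $(k+1)/r$ intervals. Hence $\Err\ge\int_0^1\frac{r^2}{k+1}\dd r=\frac1{3(k+1)}$. Randomly shifted thresholds of spacing $\frac1{k-1}$ alternate almost surely, and give $\Err=\frac12\iint\big((1-(k-1)|x-y|)^+\big)^2\le\frac1{3(k-1)}$.
\end{proof}

\section{Endogenous Test Selection and Price of Anarchy}\label{sec:poa}

In this section and the next, $n=2$. Against a given strategy, a deviation with score distribution $F$ wins with probability $\int G\dd F=\frac12+\int h\dd F$. Call the strategy \emph{safe} if
\begin{equation}\label{eq:safe}
\int h\dd F\le0\qquad\text{for every mixture of threshold tests with at most $k$ cells.}
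\end{equation}
As in \citet{BKK}, either firm can copy the other, so both win with probability $\frac12$ in equilibrium. Hence all equilibrium strategies of both games are safe. This is the only property of equilibria that we use for two firms.

\subsection{Sliding Tests}

Let $N=k-1$. Let $f$ be a smooth increasing bijection of $[0,1]$ with $f'>0$ on $(0,1)$ and $f'(0)=f'(1)=0$. Put $\xi(s)=f(s/N)$, extended by $0$ to the left and by $1$ to the right. The \emph{sliding test} for $f$ draws $t$ uniformly from $[0,1]$ and uses the thresholds $\xi(t),\xi(t+1),\dots,\xi(t+N-1)$.

Its cells are $[\xi(s-\frac12),\xi(s+\frac12)]$, where $s$ runs over $(-\frac12,N+\frac12)$ with unit intensity. Let $L(s)$ and $m(s)$ be the length and midpoint of this cell. The score then has cdf $F$ and density $g$ given by
\begin{equation}\label{eq:slide}
F(m(s))=\int_{s-1/2}^{s+1/2}\xi,\qquad g(m(s))=\frac{L(s)}{m'(s)} .
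\end{equation}
Integration by parts gives $\int h\dd F=\int H\dd g$. So the deviation profits from the rival's coarseness wherever $g$ increases. We choose $f$ so that $g$ decreases only very close to $1$, where $H$ is small by \eqref{eq:basic}.

\begin{lemma}\label{lem:apriori}
Every safe strategy satisfies $\int H\le\frac2{3(k-1)^2}$. Moreover, if $\nu$ is a weak limit of the measures $24k^2H\dd x$ along safe strategies with $k\to\infty$, then $\int_{(0,1)}(1-x)^{-3/2}\dd\nu<\infty$.
\end{lemma}

\begin{proof}
Since $\int H\le\frac1{24}$ always, we may assume $N\ge5$. Use $f(\sigma)=4\sigma^3-3\sigma^4$, so that $\xi'=\frac{12}N\sigma^2(1-\sigma)\le\frac{16}{9N}$, where $\sigma=s/N$. The density $g$ is continuous, and there are three kinds of cells.

\emph{The bottom cell} is $[0,\xi(t)]$. Here $g=2\xi/\xi'=\frac t2+\frac{tN}{6(N-t)}$ has $t$-derivative at least $\frac23$, while the midpoint moves at speed at most $\frac8{9N}$. So $g'\ge3N/4$.

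\emph{Interior cells} have $\frac12\le s\le N-\frac12$. As $\xi$ is a quartic, $L=\xi'+\xi'''/24$ and $m'=\xi'+\xi'''/8$. Therefore
\begin{equation}\label{eq:gprime}
g'(m(s))=\frac{\xi''\xi'''-\xi'\xi''''}{12\,(m')^3}=\frac{48\sigma\,(\sigma^3+(1-\sigma)^3)}{N^5(m')^3},
\qquad m'=\frac{12}N\Big(\sigma^2(1-\sigma)+\frac{1-3\sigma}{4N^2}\Big).
\end{equation}
We have $\sigma^3+(1-\sigma)^3\ge\frac14$. For $\sigma\ge\frac13$, this gives $N^2g'\ge1/(144\sigma^5(1-\sigma)^3)$. For $\sigma<\frac13$, the inequality $\frac1{4N^2}\le\sigma^2$ yields $m'\le\frac{24}N\sigma^2(1-2\sigma)$, so $N^2g'\ge1/(36(2\sigma)^5(1-2\sigma)^3)$. The maximum of $z^5(1-z)^3$ on $[0,1]$ is $5^53^3/8^8$, so $N^2g'\ge1.38$ in both cases.

\emph{The top cell} is $[\xi(N-t),1]$ with $0\le t\le1$. With $r=t/N\le\frac15$, its length is $L=r^2(6-8r+3r^2)$, and
\[
\frac{\dd g}{\dd t}=\frac{6-10r+9r^2-3r^3}{6(1-r)^3}.
\]
Both $6-8r+3r^2$ and the last numerator lie in $[0,6(1-r)]$. So $0\le L^2\dd g/\dd t\le36r^4$. By \eqref{eq:basic}, $H\le L^2/8$ at the midpoint. These cells therefore contribute at least $-\int_0^1\frac{36t^4}{8N^4}\dd t=-0.9N^{-4}$ to $\int H\dd g$. Their midpoints fill an interval $[x_1,1)$ with $1-x_1\le3/N^2$.

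Safety now gives
\begin{equation}\label{eq:weighted}
\int_0^{x_1}Hg'\le0.9N^{-4}.
\end{equation}
Hence $\int H\le\frac{0.9}{1.38N^2}+\frac16(3/N^2)^3\le\frac2{3N^2}$.

By \eqref{eq:gprime}, $N^2g'(x)$ converges locally uniformly on $(0,1)$ to a limit that is at least $(1-\sigma)^{-3}/144$, where $x=f(\sigma)$. Since $1-x=(1-\sigma)^2(1+2\sigma+3\sigma^2)\ge(1-\sigma)^2$, the second claim also follows from \eqref{eq:weighted}.
\end{proof}

\subsection{Bounding the Price of Anarchy}

We now pass from displacement to inversions, much as \citet{DG} do for permutations.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Existence and the optimum were shown above. Consider arbitrary schemes. If $X>Y$ and $M_X\le M_Y$, then $X-Y\le2(X-M_X)$ or $X-Y\le2(M_Y-Y)$. Conditioning on one firm at a time, this has probability at most $2\E(X-M_X)^++2\E(M_Y-Y)^+$. Adding the symmetric case and using Lemma~\ref{lem:apriori},
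\[
\Err\le2\E|X-M_X|+2\E|Y-M_Y|\le4\sqrt{4/3}\,/N<5/N .
\]

For threshold tests, let $d_I(x)$ be the distance from $x\in I$ to the nearer end of $I$, so that $\int_Id_I=|I|^2/4$. We claim that cells $I,J$ of the two firms contribute at most $\int_{I\cap J}(d_I+d_J)$ to $\Err$. If $I\subseteq J$, they contribute $|I|\,d_J(m_I)\le\int_Id_J+|I|^2/4$, because $d_J$ is $1$-Lipschitz. If neither contains the other, they contribute $|I\cap J|^2/2$, and both $d_I$ and $d_J$ dominate $d_{I\cap J}$. This proves the claim, and so
\[
\Err\le\tfrac14\E\sum_I|I|^2+\tfrac14\E\sum_J|J|^2 .
\]
By Cauchy--Schwarz, $\E\sum|I|^2\le(\E\sum|I|^3)^{1/2}=(24\int H)^{1/2}\le4/N$. Thus $\Err\le2/N$. Also $\Err\le\frac12$, since the principal's rule is optimal.

The optimum is $1/(4N+2)$. It remains to note that $(4N+2)\min(\frac12,\frac2N)\le9$ and $(4N+2)\min(1,\frac5N)\le22$.
\end{proof}

\section{Endogenous Test Selection with Many Grades}\label{sec:limit}

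We now consider sequences of strategies with $k\to\infty$, and usually omit the index $k$. Let $Z=k(X-M)$, and let $U,U'$ be uniform on $[-\frac12,\frac12]$ and independent of everything else. A \emph{profile} is a continuous function $\Lambda:(0,1)\to(0,\infty)$ with $\int_0^11/\Lambda=1$. It describes a scale whose grades near quality $x$ have width $\Lambda(x)/k$. A sequence of strategies \emph{follows} $\Lambda$ if:
\begin{enumerate}[nosep,label=(P\arabic*)]
\item the total variation distance between the laws of $(M,Z)$ and $(M,\Lambda(M)U)$ tends to $0$;
\item $24k^2\int\phi H\to\int\phi\Lambda^2$ for every continuous $\phi$ with compact support in $(0,1)$;
\item for each $x$, the number of signals of the realized scheme with score at most $x$, divided by $k$, tends in probability to $\int_0^x1/\Lambda$.
\end{enumerate}

The following lemma constructs the profile for two firms.

\begin{lemma}\label{lem:ode}
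There are $A>0$ and a smooth positive probability density $\ell$ on $(0,1)$ such that, with $c=\frac32A^2$,
\[
\ell\ell''-(\ell')^2=-cs,\qquad \ell(s)\sim As^{3/2}\ \ (s\to0),\qquad \ell(s)\to0,\ \ \ell'(s)\to-\sqrt c\ \ (s\to1).
\]
Define the profile $\Lambda_2$ by $\Lambda_2(\int_0^s\ell)=\ell(s)$, and put $u=\Lambda_2^2$ and $\alpha=2\sqrt c$. Then
\begin{equation}\label{eq:u}
-u'''=\tfrac12\alpha^2\,\Lambda_2^{-3}.
\end{equation}
As $x\to0$, $u(x)/x^{6/5}$ has a positive limit. As $y=1-x\to0$, the $j$-th derivative of $u-\alpha y$ is $O(y^{3/2-j})$ for $0\le j\le3$.
\end{lemma}

\begin{proof}
The equation $\omega''=\omega'+\frac32(e^{2\omega}-1)$ has a saddle at $\omega=\omega'=0$, with eigenvalues $(1\pm\sqrt{13})/2$. Take the branch of the unstable manifold that enters the invariant quadrant $\omega,\omega'>0$. Along it, $\omega$ increases from $0$ to $\infty$. The quantity $V=\omega'e^{-\omega}=-(e^{-\omega})'$ satisfies
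\[
\frac{\dd(V^2)}{\dd\omega}=-2V^2+2Ve^{-\omega}+3(1-e^{-2\omega}),
\]
so $V^2\to\frac32$. Hence $e^{-\omega}$ reaches $0$ at a finite time, which we translate to $0$. Set $\ell(s)=As^{3/2}e^{-\omega(\ln s)}$, with $A$ chosen so that $\int\ell=1$. Then $\ell^2(\ln\ell)''=-cs$, and the boundary behavior of $\ell$ follows.

Since $\dd x=\ell\dd s$, we have $u'=2\ell'$, $u''=2\ell''/\ell$ and $u'''=2(\ell\ell'''-\ell'\ell'')/\ell^3=-2c/\ell^3$. This is \eqref{eq:u}. Near $0$, we have $x\sim\frac25As^{5/2}$. Near $1$, we have $u'\to-\alpha$, so $u\sim\alpha y$ and $u'''=O(y^{-3/2})$. Integration gives the remaining bounds.
\end{proof}

\begin{theorem}\label{thm:two}
Let $C_*=\int_0^1\ell^2=\int_0^1\Lambda_2$. Along any sequence of equilibria of either two-firm game with $k\to\infty$, both firms' strategies follow $\Lambda_2$, and $k\,\Err\to C_*/3$. Consequently, the Price of Anarchy tends to $\frac43C_*$, and the ratio to the optimal i.i.d.~tests tends to $C_*$.
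\end{theorem}

By Cauchy--Schwarz, $C_*>1$. To evaluate it, put $\gamma=(1+\sqrt{13})/2$ and expand $\ell(s)=As^{3/2}\sum_ja_j(z_*s^\gamma)^j$ with $a_0=1$ and $a_1=-1$. The equation becomes $\sum_{i+j=r}a_ia_j(\gamma^2(i-j)^2-\gamma r-3)=0$ for $r\ge1$, and $z_*\approx1.573$ is the first positive zero of $\sum_ja_jz^j$. Truncating the series gives $C_*\approx1.319$. These decimals are numerical evaluations, and no proof depends on them.

The key to Theorem~\ref{thm:two} is the following sharp form of Lemma~\ref{lem:apriori}, proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
If $\nu$ is a weak limit of $24k^2H\dd x$ along safe strategies, then $\int_{(0,1)}\Lambda_2^{-3}\dd\nu\le1$.
\end{lemma}

\subsection{From One Inequality to the Whole Scale}

We first show that an inequality of this kind determines the scale. The next two lemmas make no use of incentives, and we will apply them again for $n\ge3$.

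\begin{lemma}\label{lem:rigid}
Let $\Lambda$ be a profile. Suppose that the variables $Z$ are tight, and that $\limsup24k^2\int\phi H\le1$ for every continuous $\phi$ with compact support in $(0,1)$ and $0\le\phi\le\Lambda^{-3}$. Then the strategies follow $\Lambda$.
\end{lemma}

\begin{proof}
For a scheme $P$, let $\pi_P$ be the law of $(M,Z)$, and let $\lambda_P$ put mass $1/k$ on the score of each signal used. Jointly with any one signal, $Z$ has density at most $1/k$. So $\pi_P\le\lambda_P\otimes\Leb$, and the same holds for the averages $\pi_k,\lambda_k$ over the mixed strategy.

It suffices to prove the claims along subsequences on which $\pi_k\to\pi$ and $\lambda_k\to\lambda$ weakly, and $24k^2H\dd x\to\nu$ vaguely on $(0,1)$. Then $\pi\le\lambda\otimes\Leb$. The first marginal of $\pi$ is uniform, because $X-M\to0$ in probability. Let $\rho$ be the density of the absolutely continuous part of $\lambda$. For almost every $x$, the conditional law of $z$ given $x$ under $\pi$ has density at most $\rho(x)$. Hence
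\[
V(x):=12\,\E_\pi[z^2\mid x]\ge\rho(x)^{-2},
\]
with equality only for the uniform law on the centered interval of length $1/\rho(x)$. Truncating $Z$ in \eqref{eq:taylor} shows that $\nu\ge V\dd x$. By the hypothesis and the AM--GM inequality,
\[
3\ \ge\ \int\Lambda^{-3}\dd\nu+2\lambda([0,1])\ \ge\ \int(\Lambda^{-3}\rho^{-2}+2\rho)\dd x\ \ge\ 3\int\Lambda^{-1}\dd x=3 .
\]
So equality holds throughout. Thus $\lambda=\dd x/\Lambda$, $\nu=\Lambda^2\dd x$, and $\pi$ is the law of $(X,\Lambda(X)U)$. This proves (P2).

For a compact interval $J\subset(0,1)$, let $B_J=\{(x,z):x\in J,\ |z|\le\Lambda(x)/2\}$, and let $\hat\pi_k$ be the restriction of $\lambda_k\otimes\Leb$ to $B_J$. On $B_J$ we have $\pi_k\le\hat\pi_k$, and both masses tend to $|J|$. So $\|\pi_k-\hat\pi_k\|\to1-|J|$. Resampling $z$ as $\Lambda(x)U$ fixes $\hat\pi_k$ and does not increase distances. The distance in (P1) is therefore at most $2(1-|J|)+o(1)$, which proves (P1).

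Finally, $\lambda_P(J)\ge\int_{B_J}\Lambda^{-1}\dd\pi_P$. The right side tends to $\int_J1/\Lambda$ in probability. Indeed, $X$ is uniform under every $P$, while $X-M\to0$ in probability and $\Prob[|Z|>\Lambda(M)/2]\to0$. Since $\lambda_P$ has total mass at most $1=\int1/\Lambda$, (P3) follows.
\end{proof}

The widths of the grades do not determine the error probability by themselves, since aligned thresholds cause twice as many errors as evenly interleaved ones. The condition on $h$ below says that scores are spread evenly even at the scale of a single grade.

\begin{lemma}\label{lem:inv}
Let $p\ge0$. Suppose that the strategies of two firms both follow $\Lambda$. Suppose also that each satisfies $\E[\max(X,M)^pZ^2]=O(1)$, and $k\int_J|h|\to0$ for all compact $J\subset(0,1)$. Then
\[
k\,\E[X^p;\ X>Y,\ M_X\le M_Y]\to\frac16\int_0^1x^p\Lambda(x)\dd x .
\]
The same holds with $Y^p$ in place of $X^p$, with $M_X<M_Y$ in place of $M_X\le M_Y$, or with both changes.
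\end{lemma}

\begin{proof}
Let $T=k(M_X-Y)$. The event in question is $\mathcal E=\{-Z_X<T\le-Z_Y\}$. We claim that $k$ times the law of $(Y,Z_Y,T,Z_X)$ converges vaguely on $(0,1)\times\R^3$. In the limit, $(y,t)$ has Lebesgue measure, and the other two coordinates are $\Lambda(y)U'$ and $\Lambda(y)U$.

To see this, fix $a<b$ and a continuous $\phi$ with compact support, and let
\[
\Psi(y)=k\,\E[\phi(Z_X);\ a<k(M_X-y)\le b].
\]
By Fubini's theorem and (P1), replacing $Z_X$ with $\Lambda(M_X)U$ changes $\Psi$ by $o(1)$ in $L^1(\dd y)$. Also, locally in $L^1$,
\[
k\,\Prob[a<k(M_X-y)\le b]=b-a+k\,h_X(y+b/k)-k\,h_X(y+a/k)\to b-a .
\]
As $\Lambda$ is continuous, $\Psi(y)\to(b-a)\,\E\phi(\Lambda(y)U)$ locally in $L^1$. Now multiply $\Psi(Y)$ by a continuous, compactly supported function of $(Y,Z_Y)$ and take expectations. Since $Y$ is uniform and independent of firm $X$, (P1) for firm $Y$ gives the claim.

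The boundary of $\mathcal E$ is null under the limit measure. The integral of $y^p$ over $\mathcal E$ is $\int y^p\Lambda(y)\,\E(U-U')^+\dd y=\frac16\int y^p\Lambda$.

It remains to show that no mass escapes. On $\mathcal E$, we have $0<k(X-Y)\le2Z^*$, where $Z^*=\max(Z_X,-Z_Y)$. Conditioning on firm $X$, the case $Z^*=Z_X>R$ contributes at most $2\E[X^pZ_X;Z_X>R]=O(1/R)$. If $Z^*=-Z_Y>R$, then $X\le2M_Y$, and conditioning on firm $Y$ again gives $O(1/R)$. In the remaining case $0<X-Y\le2R/k$, so an event of probability $\eps$ that concerns only one firm contributes at most $2R\eps$. We may therefore confine $Y$, $Z_Y$, $Z_X$, and hence $T$, to compact sets.
\end{proof}

Safe strategies do spread their scores evenly, since otherwise a rival could exploit the unevenness.

\begin{lemma}\label{lem:phase}
Safe strategies satisfy $\|h\|_1=O(k^{-4/3})$.
\end{lemma}

\begin{proof}
Let $D=k^{-2/3}$ and $d\in[D,2D]$. Put $\Delta_dh(x)=\frac12(h(x-d)+h(x+d))-h(x)$. Partition $\R$ by a randomly shifted grid of spacing $4d$, and bisect each cell whose midpoint has $\Delta_dh>0$. Since $h$ and $\Delta_dh$ have integral zero,
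\[
\E\sum_I|I|\,h(m_I)=\int h+\int(\Delta_dh)^+=\tfrac12\|\Delta_dh\|_1 .
\]
For large $k$, restricting to $[0,1]$ gives a test with at most $k$ cells. By \eqref{eq:basic}, the restriction changes the sum by $O(D^2)$. Safety thus gives $\|\Delta_dh\|_1=O(D^2)$. Averaging over $d\in[D,2D]$ and using $h=-H'$, we get $\|h\|_1\le O(D^2)+2\|H\|_1/D$. Now apply Lemma~\ref{lem:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:apriori}, $\E Z^2=O(1)$ and the measures $24k^2H\dd x$ have bounded mass. Lemmas~\ref{lem:key} and~\ref{lem:rigid} show that both strategies follow $\Lambda_2$. By Lemma~\ref{lem:phase}, we can apply Lemma~\ref{lem:inv} with $p=0$ to both orders of the firms. This gives $k\,\Err\to\frac13\int\Lambda_2$. The ratios follow from Theorem~\ref{thm:optimal}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Here is the plan. A deviation with a smooth potential $K$ has score density $g=1-K''$, so its advantage is $-\int HK'''$. In view of \eqref{eq:u}, we want $K\approx u/(24k^2)$, with the approximation valid for third derivatives. In addition, $g$ has to fall to zero within $O(k^{-2})$ of the top. The cost of this fall is of the same order as the entire gain, so we need a test for which it is exactly optimal.

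\subsubsection{Laying the Groundwork}

The next lemma gives a random partition of a half-line whose score density jumps from $0$ to $1$ and then stays constant.

\begin{lemma}\label{lem:top}
There is a function $\zeta:\R\to[0,\infty)$, zero on $(-\infty,0)$, such that $L(s)=\zeta(s)-\zeta(s-1)$ and $r(s)=L(s)-12s$ satisfy, for all $s\ge0$,
\[
L(s)>0,\qquad|r(s)|\le3+s,\qquad\int_s^{s+1}r^2\le1,\qquad\zeta(s)=6s^2+O(1+s).
\]
If $t$ is uniform on $[0,1)$ and $[0,\infty)$ is cut at $\zeta(t),\zeta(t+1),\dots$, then $\E\sum_I|I|\,\delta_{m_I}$ is Lebesgue measure on $[1,\infty)$.
\end{lemma}

\begin{proof}
Define $\zeta$ on $[0,1),[1,2),\dots$ in turn by the linear Volterra equation
\begin{equation}\label{eq:volterra}
\tfrac12\big(\zeta(s)+\zeta(s-1)\big)=1+\int_{s-1}^s\zeta\qquad(s\ge0).
\end{equation}
On $[0,1)$ we get $\zeta=L=2e^{2s}$, so $|r|<3$ there. Subtracting \eqref{eq:volterra} at $s$ from \eqref{eq:volterra} at $s+1$ gives $L(s)+L(s+1)=2\int_s^{s+1}L$. Linear functions satisfy the same identity, so
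\begin{equation}\label{eq:r}
r(s)+r(s+1)=2\int_s^{s+1}r .
\end{equation}
Write $r_s(\theta)=r(s+\theta)$ for $\theta\in[0,1]$. Differentiating in $s$ and using \eqref{eq:r} shows that $\int r_s^2-(\int r_s)^2$ and $\int(\theta-\frac12)r_s$ are constant. At $s=0$ they equal $2e^2-14<0.8$ and $0$. Next, $\int\theta(1-\theta)r_s$ has derivative $2\int(\theta-\frac12)r_s=0$, and it too vanishes at $s=0$. The function $1-6\theta(1-\theta)$ has mean $0$ and squared norm $\frac15$. Therefore
\[
\Big|\int r_s\Big|=\Big|\int\big(1-6\theta(1-\theta)\big)r_s\Big|\le\sqrt{0.8/5}=0.4 .
\]
It follows that $\int r_s^2\le1$ and, by \eqref{eq:r}, that $|r(s+1)|\le|r(s)|+0.8$. So $|r(s)|\le3+s$, and $L(s)\ge11s-3>0$ for $s\ge1$.

By \eqref{eq:volterra}, the cell $[\zeta(s-1),\zeta(s)]$ has midpoint $m(s)=1+\int_0^sL$. This gives $\zeta=m+L/2=6s^2+O(1+s)$. It also shows that $m$ maps the measure $L(s)\dd s$ to Lebesgue measure on $[1,\infty)$.
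\end{proof}

\subsubsection{Constructing the Deviation}

Throughout, $y=1-x$. We fix $\beta>1$ and small $\eta,\eps\in(0,\frac1{10})$. In Steps 2--4, only $k$ varies.

\paragraph{Step 1: The target.}
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
\[
\tilde u=\beta\big(\alpha y+\chi(y/\eta)(u-\alpha y)\big).
\]
Then $\tilde u=\beta\alpha y$ for $y\le\eta$, and $\tilde u=\beta u$ for $y\ge2\eta$. In between, Lemma~\ref{lem:ode} gives $|\tilde u'''|\le\beta C_1y^{-3/2}$, with $C_1$ independent of $\eta$. Since $\int u^{-1/2}=1$, we have $\int\tilde u^{-1/2}<1$ for all small $\eta$.

\paragraph{Step 2: A test with the right cell widths.}
Let $\kappa=\beta\alpha/(24k^2)$. Draw $t$ uniformly from $[0,1)$. Place thresholds at $y=\kappa\zeta(t),\kappa\zeta(t+1),\dots$, up to and including the first one with $y\ge\eta$. Continue toward $x=0$ with cells $I$ satisfying $\int_I\tilde u^{-1/2}=1/k$; the last of these may be incomplete.

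The first stage uses $\sqrt{\eta/(6\kappa)}+O(1)=k\int_0^\eta(\beta\alpha y)^{-1/2}\dd y+O(1)$ cells. So the test has at most $k$ cells for large $k$. All of them have length $O(1/k)$. We need two further properties. Let $x_k=k^{-9/4}$.
\begin{enumerate}[nosep,label=(\alph*)]
\item $\E\sum_I|I|\,\sup_{x\in I}\big|k^2|I|^2-\tilde u(x)\big|\to0$.
\item Uniformly over cells $[a,b]$ meeting $[x_k/2,\frac12]$, we have $b/a\to1$, and $k^2(b-a)^2/\tilde u\to1$ on $[a,b]$.
\end{enumerate}
For complete cells of the second stage, $k^2|I|^2=\tilde u(x)$ for some $x\in I$. This gives (a) for that stage. It also gives (b), because $\int_0^x\tilde u^{-1/2}$ is asymptotic to a multiple of $x^{2/5}$, and $kx_k^{2/5}\to\infty$. A cell of the first stage has length $\kappa L(s)$ with $s=O(k)$. On this cell,
\[
k^2|I|^2-\tilde u=k^2\kappa^2\big(L(s)^2-24\zeta(s)\big)+O(1/k)=O\big((1+|r(s)|)/k\big).
\]
The $L^2$ bound in Lemma~\ref{lem:top} shows that these cells contribute $O(1/k)$ to (a).

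\paragraph{Step 3: Smoothing.}
Let $v$ be a smooth positive function on $(0,1)$ with $v(x)=x$ for $x\le\frac13$ and $v(x)=1-x$ for $x\ge\frac23$. Let $\Phi_\tau$ be its flow, which acts as $x\mapsto e^\tau x$ near $0$ and as $y\mapsto e^{-\tau}y$ near $1$. Draw $\tau$ independently from a smooth density $\psi$ supported in $[-\eps,\eps]$, and apply $\Phi_\tau$ to all thresholds. This is our deviation. Let $F$, $g$ and $K$ be its score distribution, score density and potential.

Near $1$, the flow scales lengths and distances from $1$ by the same factor. So Lemma~\ref{lem:top} gives, for large $k$,
\begin{equation}\label{eq:gtop}
g(1-y)=\Prob[\kappa e^{-\tau}<y]\qquad(0<y<0.9\eta).
\end{equation}

Next, consider a cell $[a,b]\subset(0,1)$. Let $x_\theta(\tau)=(1-\theta)\Phi_\tau(a)+\theta\Phi_\tau(b)$. The potential of the moved cell, viewed as a measure, is
\[
\tfrac12\big(\Phi_\tau(b)-\Phi_\tau(a)\big)^3\int_0^1\min(\theta,1-\theta)^2\,\delta_{x_\theta(\tau)}\dd\theta .
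\]
Each $x_\theta:\R\to(0,1)$ is a diffeomorphism. Averaging over $\tau$, the cell therefore contributes $(b-a)^3\,\Gamma(a,b,x)/24$ to $K(x)$, where
\[
\Gamma(a,b,x)=12\int_0^1\min(\theta,1-\theta)^2\left[\Big(\frac{\Phi_\tau(b)-\Phi_\tau(a)}{b-a}\Big)^3\frac{\psi(\tau)}{x_\theta'(\tau)}\right]_{\tau=x_\theta^{-1}(x)}\dd\theta .
\]
The kernel $\Gamma$ does not depend on $k$, and is smooth on $(0,1)^3$, including at $a=b$. Only cells that meet $[\Phi_{-\eps}(x),\Phi_\eps(x)]$ contribute at $x$. For large $k$ and $x_k\le x\le1-\eta/2$, these cells avoid $0$ and $1$, so
\begin{equation}\label{eq:riemann}
24k^2K'''(x)=\E\sum_{I=[a,b]}|I|\cdot k^2|I|^2\cdot\partial_x^3\Gamma(a,b,x).
\end{equation}
This is a Riemann sum for $u_\eps'''(x)$, where
\[
u_\eps(x)=\int\tilde u(a)\,\Gamma(a,a,x)\dd a=v(x)^2\int\psi(\tau)\,\frac{\tilde u}{v^2}\big(\Phi_{-\tau}(x)\big)\dd\tau .
\]
The second expression uses $\Phi_\tau'(a)=v(\Phi_\tau(a))/v(a)$. By (a), for every $\delta>0$,
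\begin{equation}\label{eq:bulk}
24k^2g'=-24k^2K'''\to-u_\eps'''\qquad\text{uniformly on }[\delta,1-\eta/2].
\end{equation}

We also need the sign of $g'$ near $0$. For $x\le\frac1{10}$, \eqref{eq:u} gives $-u_\eps'''(x)=-\beta\,\E[e^{-\tau}u'''(e^{-\tau}x)]\ge c_1x^{-9/5}$ for some $c_1>0$. For $x_k\le x\le\frac1{10}$, the contributing cells lie in $[x/2,2x]$, where $\Gamma$ is homogeneous of degree $-1$. Hence $\partial_x^3\Gamma=O(x^{-4})$, and its gradient is $O(x^{-5})$. By (b), the error of the Riemann sum \eqref{eq:riemann} is $o(1)\cdot x\cdot x^{6/5}\cdot x^{-4}=o(1)\,x^{-9/5}$, uniformly in this range. Thus, for large $k$,
\begin{equation}\label{eq:sign}
g'\ge0\qquad\text{on }[x_k,\tfrac1{10}].
\end{equation}

\paragraph{Step 4: Applying safety.}
By \eqref{eq:basic}, we have $|h|\le x_k$ on $[0,x_k]$, and $F(x_k)\le2x_k$. Integrating by parts on $[x_k,1]$ and dropping the nonnegative term $H(x_k)g(x_k)$, we get
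\[
0\ge\int h\dd F\ge-2x_k^2+\int_{x_k}^1Hg' .
\]
By \eqref{eq:gtop} and \eqref{eq:basic}, the part $y\le\eta/2$ of the last integral is $-\E H(1-\kappa e^{-\tau})\ge-e^{2\eps}\kappa^2/2$. Take $\delta<\frac1{10}$ with $\nu(\{\delta\})=0$. By \eqref{eq:sign}, we may drop the part $[x_k,\delta]$. Multiply by $(24k^2)^2$ and let $k\to\infty$. Since $k^4x_k^2\to0$ and $u_\eps'''$ vanishes near $1-\eta/2$, \eqref{eq:bulk} yields
\[
\int_{[\delta,1-\eta/2]}(-u_\eps''')\dd\nu\le\tfrac12e^{2\eps}\beta^2\alpha^2 .
\]

\paragraph{Step 5: Removing the parameters.}
As $\eps\to0$, we have $u_\eps'''\to\tilde u'''$ locally uniformly on $(0,1)$. By \eqref{eq:u} and Step~1,
\[
\tfrac12\alpha^2\int_{[\delta,1-2\eta]}\Lambda_2^{-3}\dd\nu\le\tfrac12\beta\alpha^2+C_1\int_{[1-2\eta,1-\eta]}(1-x)^{-3/2}\dd\nu .
\]
The last term tends to $0$ with $\eta$, by the second part of Lemma~\ref{lem:apriori}. Letting $\eta\to0$, $\delta\to0$ and $\beta\to1$ proves Lemma~\ref{lem:key}. \qed

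\section{Endogenous Test Selection with More Firms}\label{sec:many}

Against $n-1\ge2$ fully revealing rivals, a score $x$ wins with probability $x^{n-1}$. This function is strictly convex, so coarseness now has a direct cost, of order $k^{-2}$. Sliding tests are accurate enough at this order.

\begin{theorem}\label{thm:many}
Fix $n\ge3$, and let $\Lambda_n(x)=\frac3nx^{1-n/3}$. Every sequence of symmetric equilibrium strategies of either game, with $k\to\infty$, follows $\Lambda_n$. Moreover,
\[
k\,\Err\to\frac{3(n-1)}{4n},\qquad k^2\,\Reg\to\frac{9(n-1)}{8n(n+3)} .
\]
The ratios to the optimal values tend to $\frac{9n}{8n-4}$ and $\frac{(n+1)^3}{n(n-1)(n+3)}$, respectively.
\end{theorem}

\begin{proof}
Deviate to the sliding test for a function $f$ such that $f'$ is a multiple of $\sigma^2$ near $0$ and a multiple of $1-\sigma$ near $1$. Let $F,g,K$ be its score cdf, density and potential. Since $\xi'$ is Lipschitz with constant $O(k^{-2})$, \eqref{eq:slide} gives $F(x)=x+O(k^{-2})$ uniformly. It also gives the following description of $g$.
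\begin{itemize}[nosep]
\item On bottom cells, $g=2t/3$. On interior cells near $0$, $g=(s^2+\frac1{12})/(s^2+\frac14)$. Both are increasing.
\item Away from the ends, $g=1+O(k^{-2})$ and $g'=O(k^{-2})$, by Taylor expansion.
\item On interior cells near $1$, $g=1$. On the range $[x_1,1)$ of midpoints of top cells, where $1-x_1=O(k^{-2})$, $g$ decreases from $1$ to $0$.
\end{itemize}
Let $W=F^{n-1}$ and $c_n=(n-1)(n-2)$, so that $W''=c_nF^{n-3}g^2+(n-1)F^{n-2}g'$. For large $k$, we have $W''\ge0$ on $[0,x_1]$, and $W''\ge(1-o(1))c_nx^{n-3}$ uniformly on $[1/k,x_1]$. By \eqref{eq:basic}, $H=O(k^{-4})$ on $[x_1,1]$, and $\int_0^{1/k}H=O(k^{-3})$. Hence
\[
\int h\dd W=\int HW''\ge(1-o(1))\,c_n\int x^{n-3}H-o(k^{-2}).
\]
Also, $W'\to(n-1)x^{n-2}$ boundedly, and $F-x=-K'=O(k^{-2})$. So
\[
\int(F-x)\dd W=c_n\int x^{n-3}K+o(k^{-2})=\frac{c_nD(f)+o(1)}{24k^2},\qquad\text{where }D(f)=\int_0^1f^{n-3}(f')^3 .
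\]

We will use the identity
\begin{equation}\label{eq:bregman}
a^{n-1}-b^{n-1}-(n-1)b^{n-2}(a-b)=(a-b)^2\sum_{j=0}^{n-3}(j+1)\,b^ja^{n-3-j}.
\end{equation}
The equilibrium condition says that $\int G^{n-1}\dd F\le\frac1n=\int F^{n-1}\dd F$. By \eqref{eq:bregman} with $(a,b)=(G,F)$,
\[
\int(G-F)\dd W+(n-2)\int F^{n-3}(G-F)^2\dd F\le0 .
\]
Substituting the two estimates above gives
\begin{equation}\label{eq:minty}
(1-o(1))\,24k^2\int x^{n-3}H+\frac{24k^2}{n-1}\int F^{n-3}(G-F)^2\dd F\le D(f)+o(1).
\end{equation}
In terms of the profile $\Lambda=f'\circ f^{-1}$, we have $D(f)=\int x^{n-3}\Lambda^2$. Take for $\Lambda$ the function $\min(\Lambda_n,Bx^{2/3},B(1-x)^{1/2})$, smoothed at its corners and normalized. The corresponding $f$ has the required form. As $B\to\infty$, $D(f)$ tends to $\int x^{n-3}\Lambda_n^2=(3/n)^3$. Hence
\begin{equation}\label{eq:total}
\limsup24k^2\int x^{n-3}H\le(3/n)^3 .
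\end{equation}

By \eqref{eq:taylor} and \eqref{eq:bregman}, this implies $\E[\max(X,M)^{n-3}Z^2]=O(1)$, so $Z$ is tight. Since $\Lambda_n^{-3}=(n/3)^3x^{n-3}$, Lemma~\ref{lem:rigid} shows that the strategies follow $\Lambda_n$. By (P2), the quantity in \eqref{eq:total} converges to $(3/n)^3$, and none of its mass escapes to $0$ or $1$. The second term of \eqref{eq:minty} is then at most $D(f)-(3/n)^3+o(1)$, which can be made arbitrarily small. As $G-F=h+O(k^{-2})$, we get $k^2\int_Jh^2\to0$ for compact $J\subset(0,1)$. Using $h^2\le2H$ near the ends, we also get $k^2\int x^{n-3}h^2\to0$.

An error occurs whenever the second-best firm strictly outscores the best one, and only if some firm weakly outscores the best one. Therefore
\[
\E[Y^{n-2};X>Y,M_X<M_Y]\le\frac{\Err}{n(n-1)}\le\E[X^{n-2};X>Y,M_X\le M_Y].
\]
Lemma~\ref{lem:inv} with $p=n-2$ gives $k\,\Err\to\frac{n(n-1)}6\int x^{n-2}\Lambda_n=\frac{3(n-1)}{4n}$.

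Finally, $\Reg$ is the expected highest quality minus the expected highest score. Since $|h|\le x$,
\[
\Reg=\int_0^1(G^n-x^n)\dd x=n(n-1)\int x^{n-2}H+O\Big(\int x^{n-2}h^2\Big).
\]
Thus $k^2\Reg\to\frac{n(n-1)}{24}\int x^{n-2}\Lambda_n^2=\frac{9(n-1)}{8n(n+3)}$. The ratios follow from Theorem~\ref{thm:optimal}.
\end{proof}

The profile $\Lambda_3$ is constant, and this can be put to use. \citet{BKK} also consider a principal who ranks all $n$ firms, with each firm's utility equal to the number $b$ of firms behind it. The symmetric equilibria of that game are those of the two-firm game, so a fraction $(1+o(1))\,C_*/(3k)$ of the pairs is inverted. A different reward removes the factor $C_*$.

\begin{corollary}
Suppose that $n\ge3$ firms are ranked by score, and that a firm with $b$ firms behind it receives $\binom b2$. In every symmetric equilibrium, the expected fraction of inverted pairs is $(1+o(1))/(3k)$. This asymptotically matches the optimal i.i.d.~tests.
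\end{corollary}

\begin{proof}
A firm's expected reward is $\binom{n-1}2$ times its probability of beating two given rivals. So the symmetric equilibria are those of the three-firm game. The proof of Theorem~\ref{thm:many} verifies the hypotheses of Lemma~\ref{lem:inv} for them, with $p=0$ and $\Lambda=1$.
\end{proof}

\section{Conclusions}

When two firms design their own grading scales, the principal's error probability rises by at most a constant factor, whatever the number of grades. As that number grows, competition selects a single scale, and allowing non-monotone schemes does not change it. With three or more firms, the symmetric equilibrium scale is a power law.

Several questions remain. We have not found the equilibria for any fixed $k\ge3$, and we do not know whether they are unique. The bound of $9$ in Theorem~\ref{thm:bounded} is probably far from tight: the Price of Anarchy of the threshold game is about $1.383$ at $k=2$ and about $1.759$ in the limit, and it may simply increase from one to the other.

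For $n\ge3$, our results concern symmetric equilibria, with $n$ fixed and selection by posterior mean. It would be interesting to obtain bounds that are uniform in $n$, and to treat a principal who selects the firm most likely to be the best. Priors that differ between firms also remain open.

\end{document}
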